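# Sharp Gangolli estimates, Weyl group representations, and a limit formula for the $\mathbf c$-function

Claude

*Autonomous unpublished manuscript*

*Key words:* Harish-Chandra series, Gangolli estimate, hypergeometric functions of root systems, Knizhnik–Zamolodchikov equations

*2020 Mathematics Subject Classification:* 33C67, 43A90, 22E30

**Abstract.** We find the best exponent in Gangolli's polynomial estimate for the coefficients of the Harish-Chandra series, for all root systems with positive multiplicities, and hence for all Riemannian symmetric spaces of noncompact type. For these spaces we also find the exponent at a fixed generic spectral parameter, which can be smaller. Both exponents are expressed through irreducible representations of parabolic subgroups of the Weyl group. For example, for $SL(n,\mathbb R)/SO(n)$ and a generic spectral parameter, the coefficients tend to zero if and only if $n\le7$. When the multiplicities are large enough, we obtain the leading asymptotics of the coefficients. Its dependence on the spectral parameter is a product of Gamma functions, the $\mathbf c$-function with its poles at the walls removed.

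## 1. Introduction

In [HC], Harish-Chandra expanded the spherical functions of a symmetric space in terms of the series
$$\Phi_\lambda=e^{\lambda-\rho}\sum_{\mu\in Q_+}\Gamma_\mu(\lambda)e^{-\mu}.$$
In [G], R. Gangolli showed that $|\Gamma_\mu(\lambda)|$ is bounded by a power of $|\mu|$, uniformly in the spectral parameter, and used this in the proof of the Paley–Wiener theorem. The series was extended to arbitrary root multiplicities by G. Heckman and E. Opdam [HO]. For other estimates of the coefficients and their applications, see [ST, NPP].

Gangolli's argument gives an admissible exponent but does not identify the best one. In rank one the series is a Gauss hypergeometric function, and for complex groups $\Gamma_\mu$ is Kostant's partition function. We know of no determination of the exponent for the other irreducible symmetric spaces. The purpose of this paper is to solve that problem in general.

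The first main result, Theorem 3.1, gives the best exponent $d^*$ in the uniform estimate. The second, Theorem 3.2, gives the best exponent $d$ for a fixed generic $\lambda$. In both theorems the upper bound contains a power of $\log|\mu|$, which we do not optimize. Both exponents are maxima of finitely many explicit affine functions of the multiplicities. For $SL(n,\mathbb R)/SO(n)$,
$$d^*=\frac{(n-1)(n-4)}4,\qquad d=\max\Bigl\{-1,\ d^*-\frac{e_1+\dots+e_n}2\Bigr\},$$
where $(e_1,e_2,\dots)=(0,1,1,2,2,2,3,3,3,3,\dots)$.

The third result, Theorem 3.4, covers the irreducible symmetric spaces whose indivisible roots have multiplicity at least two. It states that $\Gamma_\mu(\lambda)$ is asymptotic to a weighted partition function of $\mu$ times a product of Gamma functions of $\lambda$, with a power saving in the error. This is similar to the appearance of the Gamma class in the Apéry limits of quantum differential equations, see [GGI].

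The proofs use the first order form of the hypergeometric system, due to A. Matsuo and I. Cherednik [M, C]. The description of local exponents by Weyl group representations comes from [O2], and was developed for the hypergeometric system by B. Krötz and E. Opdam [KO]. Differential equations along rays were used to estimate the Dunkl kernel in [RJ, L, CLWW]. To reach the coefficients we need a bound for the singular function $\Phi_\lambda$ on a cycle that passes close to all strata of the singular locus. The bound has to be uniform when the numbers $(\lambda,\alpha)$ have unrelated sizes. That bound is Theorem 4.2.

Section 2 recalls the Harish-Chandra series, and Section 3 contains the statements of the main theorems. In Section 4 we introduce adapted norms, formulate the key estimate, and deduce the upper bounds from it. The key estimate is proved in Section 5. Section 6 treats the singularity at the origin and the lower bounds. The limit formula is proved in Section 7. Appendix A contains two lemmas on linear differential equations.

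## 2. Harish-Chandra series

### 2.1. Notations

Let $\mathfrak a$ be a Euclidean space of dimension $r$, with the scalar product extended bilinearly to $\mathfrak a_{\mathbb C}$. We write $e^\mu$ for the function $e^{(\mu,x)}$. Let $R$ be a crystallographic root system spanning $\mathfrak a$, possibly nonreduced, with Weyl group $W$. Fix positive roots $R_+$ with simple roots $\alpha_j$, $j\in I=\{1,\dots,r\}$, and open chamber $\mathfrak a_+$. Put $Q_+=\sum_j\mathbb Z_{\ge0}\alpha_j$. Define $x_0$ by $(\alpha_j,x_0)=1$ for all $j$. For $\mu\in Q_+$, let $|\mu|=(\mu,x_0)$ be its height.

Let $R^0_+=\{\alpha\in R_+\mid 2\alpha\notin R\}$. The number of reflections in $W$ is $N=|R^0_+|$. Put $\pi(\xi)=\prod_{\alpha\in R^0_+}(\alpha,\xi)$.

Fix $W$-invariant multiplicities $k_\alpha>0$, and set $k_\alpha=0$ for $\alpha\notin R$. Put
$$\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad \rho_0=\frac12\sum_{\alpha\in R^0_+}\alpha,\qquad \kappa_s=\sum_{\alpha\in R_+,\ s_\alpha=s}k_\alpha$$
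for each reflection $s$. A symmetric space with restricted root system $\Sigma$ and multiplicities $m_\alpha$ corresponds to $R=2\Sigma$, $k_{2\alpha}=m_\alpha/2$. In that case all $\kappa_s\ge1/2$.

For $J\subset I$, let $\mathfrak a_J$ be the span of the $\alpha_j$, $j\in J$. Put $R_J=R\cap\mathfrak a_J$, let $W_J$ be its Weyl group, and set $k_J=\sum_{\alpha\in R_J\cap R_+}k_\alpha$.

### 2.2. Recurrence relation

Let $\Lambda$ be the connected open set of all $\lambda\in\mathfrak a_{\mathbb C}$ such that $(\mu,\mu-2\lambda)\ne0$ for $\mu\in Q_+\setminus0$. It contains the closed tube
$$\mathcal T=\{\lambda\mid\operatorname{Re}(\lambda,\alpha)\le0\ \text{ for all }\alpha\in R_+\},$$
on which $|(\mu,\mu-2\lambda)|\ge(\mu,\mu)$. For $\lambda\in\Lambda$, the equation
$$\Bigl(\Delta+\sum_{\alpha\in R_+}k_\alpha\coth\frac{(\alpha,x)}2\,\partial_\alpha\Bigr)\Phi=\bigl((\lambda,\lambda)-(\rho,\rho)\bigr)\Phi\tag{2.1}$$
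has a unique solution of the form
$$\Phi_\lambda=e^{\lambda-\rho}f_\lambda,\qquad f_\lambda=\sum_{\mu\in Q_+}\Gamma_\mu(\lambda)e^{-\mu},\qquad\Gamma_0=1.$$
The series converges to a holomorphic function on $\Lambda\times(\mathfrak a_++i\mathfrak a)$, see [HO, H].

Write $f_\lambda\prod_{\alpha\in R_+}(1-e^{-\alpha})^{k_\alpha}=\sum_\mu a_\mu(\lambda)e^{-\mu}$. The Schrödinger form of (2.1), see [H, Section 2.1], gives
$$(\mu,\mu-2\lambda)\,a_\mu=\sum_{\alpha\in R_+}\gamma_\alpha\,(\alpha,\alpha)\sum_{j\ge1}j\,a_{\mu-j\alpha},\qquad\gamma_\alpha=k_\alpha(k_\alpha+2k_{2\alpha}-1).\tag{2.2}$$

### 2.3. Restriction and degeneration

Denote by $f^J_\lambda$ the series for $R_J$ whose spectral parameter is the orthogonal projection of $\lambda$ to $(\mathfrak a_J)_{\mathbb C}$. Put $f^\emptyset_\lambda=1$. Limits of $\Gamma_\mu$ along rays were considered in [MS].

**Lemma 2.1.** *(a) For $\mu\in Q_+\cap\mathfrak a_J$, the coefficients of $e^{-\mu}$ in $f_\lambda$ and $f_\lambda^J$ coincide.*

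*(b) Let $K\subset I$ and $\lambda\in i\mathfrak a$. Let $(\alpha_j,\varpi)$ equal $0$ for $j\in K$ and $1$ for $j\notin K$. Then, coefficientwise,*
$$\lim_{n\to+\infty}f_{\lambda+in\varpi}=f^K_\lambda\prod_{\alpha\in R_+\setminus R_K}(1-e^{-\alpha})^{-k_\alpha}.$$

*Proof.* If $\mu\in\mathfrak a_J$, only roots of $R_J$ contribute to (2.2). This gives (a). In (b), the coefficient $a_\mu$ does not depend on $n$ if $\mu\in\mathfrak a_K$. For other $\mu$, the factor on the left of (2.2) tends to infinity, so $a_\mu\to0$ by induction on $|\mu|$. ∎

### 2.4. The $\mathbf c$-function

Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and
$$\mathbf c(\lambda)=c_0\prod_{\alpha\in R_+}\frac{\Gamma\bigl((\lambda,\alpha^\vee)+\frac12k_{\alpha/2}\bigr)}{\Gamma\bigl((\lambda,\alpha^\vee)+\frac12k_{\alpha/2}+k_\alpha\bigr)},\qquad\mathbf b(\lambda)=\pi(\lambda)\,\mathbf c(\lambda),$$
where $c_0$ is fixed by $\mathbf c(\rho)=1$. The function $\mathbf b(-\lambda)$ has no zeros or poles in $\mathcal T$.

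**Theorem 2.2** ([HO, O1], see also [H]). *For regular $\lambda\in i\mathfrak a$, the function $F_\lambda=\sum_{w\in W}\mathbf c(w\lambda)\Phi_{w\lambda}$ extends to a $W$-invariant analytic function on $\mathfrak a$, and $F_\lambda(0)=1$.* ∎

## 3. Growth of the coefficients

### 3.1. Definition of the exponents

Let $\sigma$ be an irreducible representation of $W_J$. Denote by $b_\sigma$ the least degree in which $\sigma$ occurs in $\mathbb C[\mathfrak a_J]$. Denote by $c_\sigma$ the scalar by which the central element $\sum_{\alpha\in R_J\cap R_+}k_\alpha(1-s_\alpha)$ acts in $\sigma$. Put
$$D_J=\max_\sigma\,(c_\sigma-b_\sigma)\ge0,\qquad D_\emptyset=0,\qquad D=D_I,$$
and define
$$d=\max_{J\ne\emptyset}\,\bigl(D_J-|J|\bigr),\qquad d^*=\max_{J\ne\emptyset,\ K\subset J}\bigl(D_K+k_J-k_K-|J|\bigr).\tag{3.1}$$
Here $K=\emptyset$ and $K=J$ are allowed.

### 3.2. Best exponents

**Theorem 3.1.** *There are constants $C,M$ such that, for all $\mu\ne0$,*
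$$\sup_{\lambda\in\mathcal T}|\Gamma_\mu(\lambda)|\le C\,|\mu|^{d^*}(1+\log|\mu|)^M.$$
*The exponent cannot be lowered:*
$$\limsup_{|\mu|\to\infty}\ |\mu|^{-d^*}\sup_{\lambda\in i\mathfrak a}|\Gamma_\mu(\lambda)|>0.$$

**Theorem 3.2.** *For $\lambda$ in a compact subset of $\Lambda$ and all $\mu\ne0$,*
$$|\Gamma_\mu(\lambda)|\le C\,|\mu|^{d}(1+\log|\mu|)^M.$$
*Suppose that $\kappa_s\ge1/2$ for at least one reflection $s$. Then for all $\lambda$ outside a proper analytic subset of $\Lambda$, in particular for almost all $\lambda\in i\mathfrak a$,*
$$\limsup_{|\mu|\to\infty}\ |\mu|^{-d}\,|\Gamma_\mu(\lambda)|>0.$$

The upper bounds are proved in Section 4.4 and the lower bounds in Section 6.2.

### 3.3. Values of the exponents

**Proposition 3.3.** *(a) If all $\kappa_s\le1$, then $d^*=\max_{J\ne\emptyset}(k_J-|J|)$.*

*(b) If all $\kappa_s\ge1$, then $D_J=\sum_{s\in W_J}(2\kappa_s-1)$, where the sum is over reflections, and $d=d^*=2k_I-N-r$.*

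The proof is given in Section 6.3.

**Example.** For a symmetric space $\mathcal X$ whose indivisible roots have multiplicity at least two, $d=d^*=\dim\mathcal X-2r-N$.

**Example.** Let $R=A_{n-1}$ with multiplicity $k$. For a Young diagram $\sigma$, let $a$ and $b$ be the column and row numbers of a box, counted from zero. The sum of all transpositions acts by $\sum(a-b)$, and $b_\sigma=\sum b$. Hence
$$D=k\binom n2-\min_{|\sigma|=n}\ \sum_{(a,b)\in\sigma}\bigl(ka+(1-k)b\bigr).$$
Take $k=1/2$, which corresponds to $SL(n,\mathbb R)/SO(n)$. The minimum is attained by filling the antidiagonals in order, so $D-r$ equals
$$\varphi(n)=\frac{(n-1)(n-4)}4-\frac{e_1+\dots+e_n}2,$$
with $e_j$ as in the introduction. The differences $\varphi(n+1)-\varphi(n)=(n-2-e_{n+1})/2$ are nondecreasing, and $\varphi(1)=0$. Since $D_J$ is additive over the components of $J$, convexity gives
$$D_J-|J|\le\varphi(|J|+1)\le\max\{\varphi(2),\varphi(n)\}.$$
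Thus $d=\max\{-1,\varphi(n)\}$. The same argument and Proposition 3.3(a) give $d^*=(n-1)(n-4)/4$.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $d$ | $-1$ | $-1$ | $-1$ | $-1$ | $-1$ | $-1$ | $0$ | $3/2$ | $7/2$ |
| $d^*$ | $-1/2$ | $-1/2$ | $0$ | $1$ | $5/2$ | $9/2$ | $7$ | $10$ | $27/2$ |

For generic $\lambda$, the coefficients therefore tend to zero exactly when $n\le7$, and they are unbounded when $n\ge9$.

**Example.** For $SO_0(2,5)$ the root system is $B_2$, with $k=3/2$ on the short roots and $k=1/2$ on the long roots. Here $D=4$, $d=2$ and $d^*=5/2$. The maximum for $d^*$ is attained only when $J=I$ and $K$ consists of the short simple root.

### 3.4. Limit formula

Define the weighted partition function $P$ by
$$\sum_{\mu\in Q_+}P(\mu)e^{-\mu}=\prod_{\alpha\in R_+}(1-e^{-\alpha})^{-2k_\alpha}\prod_{\alpha\in R^0_+}(1-e^{-\alpha}).\tag{3.2}$$

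**Theorem 3.4.** *Let $R$ be irreducible, and let $k_\alpha+\frac12k_{\alpha/2}\ge1$ for all $\alpha\in R^0_+$. Then $|\Gamma_\mu(\lambda)|\le\Gamma_\mu(0)$ for $\lambda\in\mathcal T$. There is $\eta>0$ such that, uniformly on compact subsets of $\mathcal T$,*
$$\Gamma_\mu(\lambda)=\frac{\mathbf b(-\lambda)}{\mathbf b(\rho-\rho_0)}\,P(\mu)+O(|\mu|^{d-\eta}).\tag{3.3}$$
*Moreover, $P(\mu)=O(|\mu|^d)$, and $P(\mu)\asymp|\mu|^d$ when all coordinates of $\mu$ in the basis of simple roots are comparable to $|\mu|$. For such $\mu\to\infty$,*
$$\Gamma_\mu(\lambda)/\Gamma_\mu(0)\longrightarrow\mathbf b(-\lambda)/\mathbf b(0).$$

In particular, under these assumptions Theorem 3.1 holds with $M=0$. The proof occupies Section 7.

## 4. First order system and the key estimate

### 4.1. First order system

Let $\mathcal S$ be the algebra of polynomials in $\xi\in\mathfrak a_{\mathbb C}$. We regard $y\in\mathfrak a_{\mathbb C}$ as the element $(y,\xi)$ of $\mathcal S$. Let $\nabla_\beta=\beta^{-1}(1-s_\beta)$ be the divided difference on $\mathcal S$. The Cherednik operators for the positive system $-R_+$ are
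$$T_y=\partial_y+(\rho,y)+\sum_{\alpha\in R_+}\frac{k_\alpha(\alpha,y)}{e^\alpha-1}\,(1-s_\alpha).$$
Extend $\Phi_\lambda$ by $W$-invariance to $W\mathfrak a_++i\mathfrak a$. We use the following standard facts, see [C, H, O3].

- The operators $T_y$ commute.
- For a $W$-invariant function $\Phi$ and $p\in\mathcal S$, we have $w\,p(T)\Phi=(\hat wp)(T)\Phi$. Here $w\mapsto\hat w$ is an action of $W$ on $\mathcal S$, given on simple reflections by $\hat s_{\alpha_j}=s_{\alpha_j}+\mathrm{const}_j\cdot\nabla_{\alpha_j}$.
- For $q\in\mathcal S^W$, we have $q(T)\Phi_\lambda=q(\lambda)\Phi_\lambda$.

Let $V_\lambda$ be the quotient of $\mathcal S$ by the ideal generated by all $q-q(\lambda)$, $q\in\mathcal S^W$. For regular $\lambda$ it is the algebra of functions on the orbit $W\lambda$. The formula $u_\lambda(x)(p)=(p(T)\Phi_\lambda)(x)$ defines a function with values in $V_\lambda^*$, and it satisfies
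$$\partial_yu(p)=u(yp)-(\rho,y)\,u(p)-\sum_{\alpha\in R_+}\frac{k_\alpha(\alpha,y)}{e^\alpha-1}\,u\bigl((1-\hat s_\alpha)p\bigr).\tag{4.1}$$
Put $v_\lambda=e^{\rho-\lambda}u_\lambda$. It satisfies (4.1) with $(\rho,y)$ replaced by $(\lambda,y)$, and $v_\lambda(1)=f_\lambda$. Since $\hat s_\alpha$ does not raise the degree, induction on $\deg p$ shows that
$$v_\lambda=\sum_{\mu\in Q_+}v^{(\mu)}e^{-\mu},\qquad v^{(0)}(p)=p(\lambda).\tag{4.2}$$

Let $\mathcal U$ be the set of all $x$ such that $e^{-(\alpha,x)}\notin[1,\infty)$ for every $\alpha\in R_+$. For $x\in\mathcal U$, the ray $x+\mathbb R_{\ge0}x_0$ lies in $\mathcal U$ and eventually enters $\mathfrak a_++i\mathfrak a$. Solving the system along these rays continues $v_\lambda$ and $f_\lambda$ to single-valued holomorphic functions on $\mathcal U$. They keep the common periods of the functions $e^{\alpha_j}$.

### 4.2. Adapted norms

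Let $0<t\le5$. We treat two situations together.

**(F)** The parameter $\lambda$ lies in a fixed compact subset of $\Lambda$. Put $\lambda^+=\lambda$. The only subset of $I$ called *admissible at* $t$ is $K=I$.

**(U)** The parameter $\lambda\in i\mathfrak a$ is regular. Let $\lambda^+=i\nu$, $\nu\in\mathfrak a_+$, be the corresponding point of $W\lambda$. A subset $K\subset I$ is *admissible at* $t$ if $t(\alpha_j,\nu)\le1$ for $j\in K$ and $t(\alpha_j,\nu)\ge1$ for $j\notin K$. For $K\neq I$, put $m_K=\min_{j\notin K}(\alpha_j,\nu)$.

Below, constants depend only on $R$ and $k$, and in case (F) on the compact set.

Write $\lambda^+=\lambda'+\lambda''$ with $\lambda'\in(\mathfrak a_K)_{\mathbb C}$ and $\lambda''\perp\mathfrak a_K$. If $K$ is admissible at $t$, then $t\lambda'$ is bounded. Let $H_K$ be the space of $W_K$-harmonic polynomials on $\mathfrak a_K$, so that $\mathbb C[\mathfrak a_K]=\mathbb C[\mathfrak a_K]^{W_K}\otimes H_K$. *Reduction at* $\lambda'$ is the map $\mathbb C[\mathfrak a_K]\to H_K$ that evaluates the first factor at $\lambda'$. It depends polynomially on $\lambda'$.

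For $g\in V_\lambda$ and $w\in W$, let $g_w\in H_K$ be the reduction at $\lambda'$ of the polynomial $\zeta\mapsto g(w(\zeta+\lambda''))$. Then $g_{ww'}=g_w\circ w'$ for $w'\in W_K$. In both cases (F) and (U), the map $g\mapsto(g_w)$ identifies $V_\lambda$ with a direct sum of copies of $H_K$ indexed by $W/W_K$. We call these copies *blocks*. In case (U), the polynomial $g_w$ interpolates $g$ on the cluster $wW_K\lambda^+$.

Fix a $W_K$-invariant Hermitian norm on $H_K$ for which different degrees are orthogonal. We call the polynomials $g_w(\zeta/t)$ the *rescaled coordinates* of $g$ and put
$$\|g\|_{K,t}^2=\sum_{w\in W/W_K}\|g_w(\zeta/t)\|^2.$$
The usual action of $W$ on $V_\lambda$ permutes the blocks, preserves degrees, and is unitary.

**Lemma 4.1.** *Let $K$ be admissible at $t$. The following statements hold for the norm $\|\cdot\|_{K,t}$.*

*(a) In rescaled coordinates, multiplication by a fixed $y$ acts on the block of $w$ as*
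$$(w\lambda'',y)+t^{-1}y^++O(\|\lambda'\|),$$
*where $y^+$ raises the degree by one and does not depend on $\lambda$ or $t$.*

*(b) If $\beta\in R\setminus wR_K$, then multiplication by $\beta$ is invertible on the block of $w$, and $\|\beta^{-1}\|\le C/m_K\le Ct$ there.*

*(c) $\|\hat s_\alpha-s_\alpha\|\le Ct$ for all $\alpha$.*

*(d) If $K'\subset K$ is also admissible at $t$, then $\|g\|_{K',t}\le C\|g\|_{K,t}$.*

*(e) If $t=5$, then $|v_\lambda(5x_0+i\theta)(g)|\le C\|g\|_{K,5}$ for all $\theta\in\mathfrak a$.*

*Proof.* In rescaled coordinates, $y$ acts by multiplication by $(w\lambda'',y)+t^{-1}(w\zeta,y)$, followed by reduction at the bounded point $t\lambda'$. Reduction at $0$ is homogeneous. This gives (a).

We need a fact about matrices of bounded size. Let $a$ be a scalar and $\|B\|\le C_0$. If all eigenvalues of $a+B$ have modulus at least $m\ge1$, then
$$\|(a+B)^{-1}\|\le C/m.\tag{4.3}$$
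Indeed, $m\le|a|+C_0$. For $|a|\ge2C_0$ use the Neumann series, and for $|a|\le2C_0$ use Cramer's rule.

In (b), the eigenvalues of $t\beta$ are $it(\beta,ww'\nu)$, $w'\in W_K$. The root $(ww')^{-1}\beta$ is not in $R_K$ and $\nu$ is dominant. Hence these eigenvalues have modulus at least $tm_K\ge1$, and (b) follows from (a) and (4.3).

Next, $\|\nabla_\beta\|\le Ct$. On a block with $\beta\notin wR_K$, the component of $\nabla_\beta g$ is estimated by (b). On a block with $\beta\in wR_K$, the operator is, in rescaled coordinates, $t\nabla_{w^{-1}\beta}$ followed by reduction at $t\lambda'$. Writing $s_\alpha$ as a product of simple reflections, we obtain (c).

The rescaled coordinates for $K'$ arise from those for $K$ in three steps: apply an element of $W_K$, restrict to a translate of $(\mathfrak a_{K'})_{\mathbb C}$ by a bounded vector, and reduce at a bounded point. This gives (d).

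In case (F), part (e) follows from continuity and periodicity. Consider case (U), and let $X$ be multiplication by $x_0$. Substitution of (4.2) into the system gives
$$v^{(\mu)}\circ\bigl(X-(\lambda,x_0)+|\mu|\bigr)=\sum_{\alpha\in R_+}k_\alpha|\alpha|\sum_{j\ge1}v^{(\mu-j\alpha)}\circ(1-\hat s_\alpha).$$
The eigenvalues of the operator on the left have real part $|\mu|$. By (a) and (4.3), its inverse has norm at most $C/|\mu|$. Thus the sums $\Sigma_n=\sum_{|\mu|\le n}\|v^{(\mu)}\|$ satisfy $\Sigma_n\le(1+C/n)\Sigma_{n-1}$. The functional $v^{(0)}$ evaluates a rescaled coordinate at a bounded point, so $\Sigma_0\le C$. Hence $\Sigma_n$ grows at most polynomially, uniformly in $\lambda$, and (e) follows. ∎

### 4.3. Key estimate

Let $0<\varepsilon\le1$ and $\theta\in\mathfrak a$. For $\alpha\in R_+$, put
$$\delta_\alpha=\operatorname{dist}\bigl((\alpha,\theta),2\pi\mathbb Z\bigr),\qquad\delta=\min_\alpha\delta_\alpha,\qquad t_\alpha=\varepsilon+\delta_\alpha<5,\qquad t_\pm=\varepsilon\pm\delta.$$
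The points $x(t)=tx_0+i\theta$, $t\ge t_-$, lie in $\mathcal U$. Let $S(t)=\{\alpha\in R_+\mid t_\alpha\le t\}$, and let $\operatorname{rk}S$ denote the dimension of the span of $S$. For real $a$, define
$$E_a(\varepsilon,\theta)=\exp\int_{t_+}^5\bigl(a+\operatorname{rk}S(t)\bigr)\frac{dt}t,\qquad L=1+\log\frac1\varepsilon.$$

**Theorem 4.2.** *We have $|f_\lambda(x(t_-))|\le CL^ME_a(\varepsilon,\theta)$, with $a=d$ in case (F) and $a=d^*$ in case (U).*

The proof is given in Section 5.

### 4.4. Upper bounds in Theorems 3.1 and 3.2

**Lemma 4.3.** *Let $h$ be holomorphic on $\mathcal U$ and equal to $\sum_{\mu\in Q_+}h_\mu e^{-\mu}$ on $\mathfrak a_++i\mathfrak a$. Fix $\mu\ne0$ and put $\varepsilon=1/|\mu|$. If $|h(x(t_-))|\le E_a(\varepsilon,\theta)$ for all $\theta$, then $|h_\mu|\le C_a|\mu|^aL^r$.*

*Proof.* Let $\theta$ run over the compact torus with coordinates $(\alpha_j,\theta)\bmod2\pi$. Up to a constant factor, $h_\mu$ is the integral of the holomorphic form $he^\mu\,dx$ over the cycle $\varepsilon x_0+i\theta$. The cycles $(\varepsilon-c\,\delta(\theta))x_0+i\theta$, $0\le c\le1$, are uniformly Lipschitz and lie in $\mathcal U$ modulo periods. By Stokes' theorem we may integrate over the last one. Hence
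$$|h_\mu|\le C\int e^{-\delta/\varepsilon}E_a(\varepsilon,\theta)\,d\theta.$$
Choose linearly independent positive roots $\beta_1,\dots,\beta_r$ successively, each with the least possible $t_{\beta_j}$. Then
$$E_a=(5/t_+)^a\prod_{j=1}^r(5/t_{\beta_j}).$$
We have $e^{-\delta/\varepsilon}(\varepsilon+\delta)^{-a}\le C_a\varepsilon^{-a}$. For each of the finitely many choices of the $\beta_j$, the map $\theta\mapsto((\beta_j,\theta))_j$ is a finite covering of tori. Therefore $\int\prod_j(\varepsilon+\delta_{\beta_j})^{-1}d\theta\le CL^r$. ∎

Theorem 4.2 and Lemma 4.3 give the upper bound in Theorem 3.2. They also give the upper bound in Theorem 3.1 for regular $\lambda\in i\mathfrak a$, and then for all $\lambda\in i\mathfrak a$ by continuity. For $\lambda\in\mathcal T$, the rational function $z\mapsto\Gamma_\mu(z\operatorname{Re}\lambda+i\operatorname{Im}\lambda)$ has no poles in $\operatorname{Re}z\ge0$. Its values on the imaginary axis are values of $\Gamma_\mu$ on $i\mathfrak a$, so it is also finite at infinity. The maximum principle extends the bound to $\mathcal T$.

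## 5. Proof of Theorem 4.2

### 5.1. Adjoint equation

Consider the following equation for a $V_\lambda$-valued function on $[t_-,5]$:
$$\frac{dg}{dt}=\Bigl(-X+(\lambda,x_0)+\sum_{\alpha\in R_+}\frac{k_\alpha|\alpha|}{e^{(\alpha,x(t))}-1}\,(1-\hat s_\alpha)\Bigr)g.\tag{5.1}$$
By (4.1), the value $v_\lambda(x(t))(g(t))$ is independent of $t$. If $g(t_-)=1$, it equals $f_\lambda(x(t_-))$. On the whole interval,
$$|e^{(\alpha,x(t))}-1|\ge c\,(|t|+\delta_\alpha)\ge c\,t_\alpha/2.\tag{5.2}$$

**Lemma 5.1.** *Let $K$ be admissible at $t_+$. The propagator of (5.1) over any subinterval of $[t_-,t_+]$ is bounded in the norm $\|\cdot\|_{K,t_+}$.*

*Proof.* By Lemma 4.1(a),(c) and (5.2), the operator in (5.1) is the sum of an operator acting by an imaginary scalar on each block and an operator of norm $O(1/t_+)$. The interval has length at most $2t_+$. ∎

### 5.2. Growth on one interval

Fix $K$ and a subset $S\subset R_+$. Let $P_\alpha$ be the projection onto the sum of the blocks with $\alpha\notin wR_K$. It commutes with $X$ and $s_\alpha$. Write
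$$\sum_{\alpha\in S}k_\alpha(1-s_\alpha)=\Omega'+\Omega'',\qquad\Omega''=-\sum_{\alpha\in S}k_\alpha P_\alpha s_\alpha.$$
The operator $\Omega'$ is Hermitian and preserves blocks and degrees. On the block of $w$,
$$\Omega'=\sum_{\alpha\in S\setminus wR_K}k_\alpha+\sum_{\alpha\in S\cap wR_K}k_\alpha(1-s_\alpha).\tag{5.3}$$
Let $\deg$ be the degree operator on the blocks, and let $\omega(S,K)$ be the largest eigenvalue of $\Omega'-\deg$.

**Lemma 5.2.** *For $S\ne\emptyset$, we have $\omega(S,K)\le d^*+\operatorname{rk}S$. If $R\cap\operatorname{span}S$ is conjugate to $R_J$, then $\omega(S,I)\le D_J\le d+\operatorname{rk}S$.*

*Proof.* The terms in (5.3) are positive semidefinite. We may therefore enlarge $S$ to the set of positive roots of $R'=R\cap\operatorname{span}S$. Both $R'$ and $R''=R'\cap wR_K$ are intersections of $R$ with subspaces. Hence the pair $R''\subset R'$ is conjugate to a standard pair $R_{K'}\subset R_J$ with $|J|=\operatorname{rk}S$.

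The first sum in (5.3) then equals $k_J-k_{K'}$. The second acts by $c_\sigma$ on the $\sigma$-isotypic component for the Weyl group of $R''$, and that component lies in degrees at least $b_\sigma$. So the eigenvalues on this block do not exceed $k_J-k_{K'}+D_{K'}$. If $K=I$, then $K'=J$. Both claims follow from (3.1). ∎

**Lemma 5.3.** *Let $t_+\le t'<t''\le5$. Suppose that $S(t)=S$ on $(t',t'')$ and that $K$ is admissible on $[t',t'']$. Then every solution of (5.1) satisfies*
$$\|g(t'')\|_{K,t''}\le CL^{2N}(t''/t')^{\omega(S,K)}\,\|g(t')\|_{K,t'}.$$

*Proof.* Put $t=t'e^z$, $0\le z\le Z$. Note that $Z\le CL$. Call an operator *small* if its norm with respect to $\|\cdot\|_{K,t}$ is $O(e^{-z}+e^{z-Z})$.

Consider the scalar $t|\alpha|/(e^{(\alpha,x(t))}-1)$. If $\alpha\notin S$, then $t_\alpha\ge t''$, and the scalar is $O(t/t'')$ by (5.2). If $\alpha\in S$, then $\delta_\alpha\le t'$, and the scalar equals
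$$\frac{t|\alpha|}{t|\alpha|\pm i\delta_\alpha}+O(t)=1+O(t'/t)+O(t).$$
Since $t\le5t/t''$, Lemma 4.1(c) turns (5.1) into
$$t\,\frac{dg}{dt}=\bigl(-tX+t(\lambda,x_0)+\Omega'+\Omega''+B\bigr)g,\qquad B\text{ small}.\tag{5.4}$$

We remove $\Omega''$ by a substitution close to the identity, as is usual in asymptotic integration. If $K=I$, then $\Omega''=0$ and this step is omitted. Otherwise put
$$Y=-\sum_{\alpha\in S}\frac{k_\alpha}{(\alpha^\vee,x_0)}\,(t\alpha)^{-1}P_\alpha s_\alpha.$$
Since $[X,s_\alpha]=(\alpha^\vee,x_0)\,\alpha\,s_\alpha$, we have $[tX,Y]=\Omega''$. Also $t\,dY/dt=-Y$. By Lemma 4.1(b) and admissibility at $t'$,
$$\|Y\|\le C/(tm_K)\le Ce^{-z}.$$
Thus $\|Y\|\le1/2$ for $z\ge z_0$, where $z_0$ is a constant. The part $z\le z_0$ of the interval contributes a bounded factor, because in rescaled coordinates the operator in (5.4) is skew-Hermitian up to a bounded term. For $z\ge z_0$, substitute $g=(1+Y)\tilde g$. Then $\tilde g$ satisfies (5.4) with $\Omega''+B$ replaced by the small operator
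$$(1+Y)^{-1}\bigl([\Omega',Y]+\Omega''Y+Y+B(1+Y)\bigr).$$

Now pass to rescaled coordinates. Admissibility at $t''$ gives $t\|\lambda'\|\le Ct/t''$. By Lemma 4.1(a), the equation becomes
$$\frac{d\tilde g}{dz}=(\Theta(z)+A+\tilde B)\,\tilde g,\qquad A=\Omega'-\deg-x_0^+.$$
Here $\tilde B$ is small and $\Theta(z)$ acts on each block by an imaginary scalar. In case (F), the term $t(\lambda,x_0)$ is included in $\tilde B$. The constant operator $A$ preserves blocks. So a unitary substitution removes $\Theta$ without changing $A$ or $\|\tilde B\|$.

The operator $\Omega'-\deg$ is Hermitian and preserves degrees, while $x_0^+$ raises them. Hence the expansion of $e^{zA}$ in powers of $x_0^+$ stops at order $N$, and
$$\|e^{zA}\|\le C(1+z)^Ne^{\omega(S,K)z},\qquad z\ge0.$$
Lemma A.1 finishes the proof. ∎

### 5.3. End of the proof

Let $g$ solve (5.1) with $g(t_-)=1$. The norms of the element $1$ are bounded. Cut $[t_+,5]$ at the points $t_\alpha$ and, in case (U), at the points $1/(\alpha_j,\nu)$. The number of pieces is bounded. Each piece satisfies the assumptions of Lemma 5.3 with $S\ne\emptyset$, and the sets $K$ decrease from one piece to the next.

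Apply Lemma 5.1 on $[t_-,t_+]$, Lemmas 5.2 and 5.3 on each piece, and Lemma 4.1(d) at the cuts. We obtain $\|g(5)\|_{K,5}\le CL^ME_a(\varepsilon,\theta)$. Since $f_\lambda(x(t_-))=v_\lambda(x(5))(g(5))$, Theorem 4.2 follows from Lemma 4.1(e). ∎

## 6. Singularity at the origin

### 6.1. Leading term

In this section and the next we use $K=I$ and identify $V_\lambda$ with $H=H_I$. For $u\in V_\lambda^*$, define $u^{[t]}\in H^*$ by $u^{[t]}(p)=t^{\deg p}u(p)$ for homogeneous $p\in H$. This is $u$ written in rescaled coordinates. Put
$$\Omega=\sum_{\alpha\in R_+}k_\alpha(1-s_\alpha),\qquad A=\Omega-\deg-x_0^+.$$
By Lemma 4.1(a),(c), for every solution $u$ of (4.1), the function $\psi(t)=u(tx_0)^{[t]}$ satisfies
$$t\,\frac{d\psi}{dt}=-\psi\circ(A+O(t)).\tag{6.1}$$
The operator $A$ has the same eigenvalues, with multiplicities, as $\Omega-\deg$. They are real, and the largest is $D$. Let $\Pi$ be the spectral projection of $A$ for $D$, and let $m+1$ be the size of the largest Jordan block for $D$.

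By Lemma A.2, there are $\eta\in(0,1)$ and a holomorphic function $\ell:\Lambda\to H^*\Pi$ such that
$$u_\lambda(tx_0)^{[t]}=\ell(\lambda)\,t^{-A}+O(t^{-D+\eta}),\qquad t\to0,\tag{6.2}$$
locally uniformly in $\lambda$. The same formula holds for $v_\lambda$.

For regular $\lambda\in i\mathfrak a$, the $|W|$ functions $u_{w\lambda}$ solve the same system. They are independent on the ray, because their leading terms in (4.2) are evaluations at distinct points. By the surjectivity in Lemma A.2,
$$\text{the covectors }\ell(w\lambda),\ w\in W,\ \text{ span }H^*\Pi.\tag{6.3}$$

Let $\mathcal B_t\subset\mathfrak a_{\mathbb C}$ be the ball of radius $ct$ centered at $tx_0$. Here $c>0$ is any constant so small that $\operatorname{Re}(\alpha_j,x)\ge t/2$ on $\mathcal B_t$ for all $j$.

**Lemma 6.1.** *Let $u$ solve (4.1). If $u(1)=o(t^{-D}|\log t|^m)$ uniformly on $\mathcal B_t$, then $u(tx_0)^{[t]}=o(t^{-D}|\log t|^m)$.*

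*Proof.* Equation (4.1) expresses $u(yp)$ through $\partial_yu(p)$ and values of $u$ on polynomials of degree at most $\deg p$, with coefficients $O(1/t)$. Use induction on the degree and Cauchy's inequality, halving the radius of the ball at each step. ∎

**Proposition 6.2.** *We have $f_\lambda(tx_0)=O(t^{-D}|\log t|^m)$. For $\lambda$ outside a proper analytic subset of $\Lambda$, the quantity $\sup_{\mathcal B_t}|f_\lambda|$ is not $o(t^{-D}|\log t|^m)$.*

*Proof.* The first claim is contained in (6.2). By (6.3), the holomorphic function $\ell(\lambda)(A-D)^m$ is not identically zero. Where it does not vanish, the right side of (6.2) has exact order $t^{-D}|\log t|^m$. Apply Lemma 6.1. ∎

### 6.2. Lower bounds in Theorems 3.1 and 3.2

The number of $\mu\in Q_+$ of height $n$ is $O(n^{r-1})$. Hence, for $E>0$,
$$h_\mu=o(|\mu|^{E-r})\quad\Longrightarrow\quad\sum_\mu h_\mu e^{-\mu}=o(t^{-E})\ \text{ on }\mathcal B_t.\tag{6.4}$$
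For $E=0$ the conclusion is $o(|\log t|)$.

Consider Theorem 3.2 and suppose first that $d>-1$. Choose $J$ with $d=D_J-|J|$. Then $D_J>0$. If $\Gamma_\mu(\lambda)=o(|\mu|^d)$, then Lemma 2.1(a) and (6.4) give $f^J_\lambda=o(t^{-D_J})$ on the balls for $R_J$. By Proposition 6.2 for $R_J$, this forces $\lambda$ into a proper analytic subset.

Suppose that $d=-1$. In rank one, $D=\max\{0,2\kappa_s-1\}$. So the hypothesis implies that $\kappa_s=1/2$ for some simple reflection $s=s_{\alpha_j}$. For $J=\{j\}$, the operator $A$ sends $1$ to a nonzero multiple of $\alpha_j$ and sends $\alpha_j$ to zero. Thus $D_J=0$ and $m=1$, and the same argument applies with $E=0$. This completes the proof of Theorem 3.2.

For Theorem 3.1, choose $K\subset J$ at which $d^*$ is attained. By Lemma 2.1(a) we may assume that $J=I$. Since $d^*\ge\kappa_s-1>-1$, the number $E=d^*+r=D_K+k_I-k_K$ is positive. Suppose that $\sup_{i\mathfrak a}|\Gamma_\mu|=o(|\mu|^{d^*})$. By Lemma 2.1(b) and (6.4), for every $\lambda\in i\mathfrak a$,
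$$f^K_\lambda\prod_{\alpha\in R_+\setminus R_K}(1-e^{-\alpha})^{-k_\alpha}=o(t^{-E})\quad\text{on }\mathcal B_t.$$
The product has exact order $t^{k_K-k_I}$, so $f^K_\lambda=o(t^{-D_K})$ on $\mathcal B_t$. For $K=\emptyset$ this is false. For $K\ne\emptyset$, the balls $\mathcal B_t$ project onto the corresponding balls for $R_K$, and we contradict Proposition 6.2 for almost every $\lambda$. This completes the proof of Theorem 3.1. ∎

### 6.3. Proof of Proposition 3.3

**Lemma 6.3.** *The operator $\sum_ss+\deg$ on $\mathcal S$, where the sum is over all reflections of $W$, is positive semidefinite. Its kernel is spanned by $\pi$.*

*Proof.* Take a reduced root system with Weyl group $W$ and put $k=1$. By (2.2), $f_\lambda=\prod_{\alpha\in R_+}(1-e^{-\alpha})^{-1}$, which has exact order $t^{-N}$ on $\mathcal B_t$. Proposition 6.2 gives $D=N$ and $m=0$. The inequality $\Omega-\deg\le N$ is the first claim.

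For regular $\lambda\in i\mathfrak a$, we have $\Phi_{w\lambda}-\Phi_\lambda=O(t^{1-N})$ on $\mathcal B_t$. Lemma 6.1 gives $\ell(w\lambda)=\ell(\lambda)$. By (6.3), the eigenvalue $N$ of $\Omega-\deg$ on $H$ is simple, and $\pi$ is an eigenvector. Finally, $\mathcal S=\mathcal S^W\otimes H$. ∎

The number $D_K-k_K$ is the largest eigenvalue of $-\sum_{s\in W_K}\kappa_ss-\deg$. It is a convex function of $\kappa$. If $\kappa$ takes only the values $0$ and $1$, then the reflections with $\kappa_s=1$ are all the reflections of a Weyl group. In that case $D_K-k_K\le0$ by Lemma 6.3. By convexity, the same holds whenever all $\kappa_s\le1$. This proves part (a).

If all $\kappa_s\ge1$, write
$$\Omega-\deg=N-\Bigl(\sum_ss+\deg\Bigr)+\sum_s(\kappa_s-1)(1-s).$$
By Lemma 6.3, the largest eigenvalue is $\sum_s(2\kappa_s-1)=2k_I-N$. It is simple, with eigenvector $\pi$. The same holds for every $R_J$. Hence $D_K+k_J-k_K\le D_J$, and $D_J-|J|$ is nondecreasing in $J$. This proves part (b). ∎

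## 7. Proof of Theorem 3.4

The assumptions imply that all $\kappa_s\ge1$. By Section 6.3, the eigenvalue $D=d+r=2k_I-N$ is simple. Thus $\ell(\lambda)=C(\lambda)\ell_0$ for a fixed covector $\ell_0\ne0$ and a holomorphic function $C(\lambda)$ on $\Lambda$.

### 7.1. The leading coefficient

The next lemma is a form of Opdam's Gauss summation formula [O1]. We derive it from Theorem 2.2.

**Lemma 7.1.** *The function $C(\lambda)$ is a nonzero constant multiple of $\mathbf b(-\lambda)$.*

*Proof.* It suffices to consider regular $\lambda\in i\mathfrak a$. Define a nondegenerate pairing of $V_\lambda$ and $V_{-\lambda}$ by
$$\langle p,q\rangle=\sum_{w\in W}\frac{p(w\lambda)\,q(-w\lambda)}{\pi(w\lambda)}.$$
Multiplication by $y$ is skew for this pairing. The substitution $w\mapsto s_\alpha w$ shows that $s_\alpha$ and $\nabla_\alpha$ are skew as well. Hence so is $\hat s_\alpha$ for simple $\alpha$. Every $\hat s_\alpha$ is a palindromic product of an odd number of these operators, so it is skew too.

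Use the same brackets for the dual pairing of $V_\lambda^*$ and $V_{-\lambda}^*$. Let $u'=\sum_w\mathbf c(-w\lambda)u_{-w\lambda}$ be the solution of (4.1) attached to $F_{-\lambda}$. In the derivative of $\langle u_\lambda,u'\rangle$ the skew terms cancel, so
$$\partial_y\langle u_\lambda,u'\rangle=-\sum_{\alpha\in R_+}k_\alpha(\alpha,y)\coth\frac{(\alpha,x)}2\cdot\langle u_\lambda,u'\rangle.$$
Therefore the function
$$\langle u_\lambda,u'\rangle\prod_{\alpha\in R_+}\Bigl(2\sinh\frac{(\alpha,x)}2\Bigr)^{2k_\alpha}\tag{7.1}$$
is constant. We evaluate it at both ends of the ray $tx_0$.

The pairing of the evaluations at $\lambda$ and at $-w\lambda$ is $\pi(\lambda)$ for $w=1$ and zero otherwise. By (4.2), the limit of (7.1) as $t\to\infty$ is $\pi(\lambda)\mathbf c(-\lambda)=(-1)^N\mathbf b(-\lambda)$.

Let $p_j$ be a homogeneous basis of $H$. The $\mathcal S^W$-valued form $(p,q)\mapsto\sum_ww(pq/\pi)$ on $\mathcal S$ is perfect, by Poincaré duality for the coinvariant algebra. So there are homogeneous polynomials $q_j$ of degree $N-\deg p_j$, independent of $\lambda$, such that
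$$\langle u_\lambda,u'\rangle=\sum_ju_\lambda(p_j)\,u'(q_j).$$
The operators $T_y$ preserve analyticity near zero. By Theorem 2.2, the values $u'(q_j)$ stay bounded as $t\to0$, and $u'(1)\to1$. By (6.2),
$$t^{2k_I}u_\lambda(p_j)=t^{N-\deg p_j}\bigl(C(\lambda)\ell_0(p_j)+o(1)\bigr).$$
Only the single term with $\deg p_j=N$ survives, and for that term $q_j$ is constant. Thus the limit of (7.1) as $t\to0$ is $C(\lambda)$ times a number independent of $\lambda$. That number is nonzero because $\mathbf b\not\equiv0$. ∎

### 7.2. An explicit solution

Put $k'_\alpha=1-k_\alpha$ for $\alpha\in R^0_+$ and $k'_\alpha=-k_\alpha$ for the other positive roots. The multiplicities $k$ and $k'$ give the same numbers $\gamma_\alpha$ in (2.2). The vector $\rho$ for $k'$ is $\lambda_0=\rho_0-\rho$. For a simple root $\beta$ of $R^0_+$, we have $(\lambda_0,\beta^\vee)=1-k_\beta-\frac12k_{\beta/2}\le0$, so $\lambda_0\in\mathcal T$.

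The constant function solves (2.1) for $k'$ and $\lambda_0$. Hence $\sum a_\mu(\lambda_0)e^{-\mu}=\prod_{\alpha\in R_+}(1-e^{-\alpha})^{k'_\alpha}$, that is,
$$\Gamma_\mu(\lambda_0)=P(\mu).\tag{7.2}$$

### 7.3. Comparison of two solutions

After decreasing $\eta$, we may assume that
$$\omega(S,I)\le d-\eta+\operatorname{rk}S\qquad\text{for }\emptyset\ne S\ne R_+.\tag{7.3}$$
Indeed, if $\operatorname{rk}S<r$, use Lemma 5.2 and the inequality
$$d-(D_J-|J|)\ge\#\{\text{reflections outside }W_J\}-(r-|J|)>0.$$
The last step holds because $R$ is irreducible of rank at least two, so some nonsimple reflection lies outside $W_J$. If $\operatorname{rk}S=r$, then $\Omega'\le\Omega$. Equality $\omega(S,I)=D$ would force $\Omega'\pi=\Omega\pi$, which is false for $S\ne R_+$.

Let $\lambda$ lie in a compact subset of $\mathcal T$. Put
$$\chi=\mathbf b(-\lambda)/\mathbf b(-\lambda_0),\qquad h=f_\lambda-\chi f_{\lambda_0}.$$
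Fix $\varepsilon,\theta$ and put $\tau=\max_\alpha t_\alpha$. Shifting $\theta$ by a period, we may assume that $\|\theta\|\le C\tau$. By (6.2) and Lemma 7.1, at the point $\tau x_0$,
$$v_{\lambda_0}^{[\tau]}=O(\tau^{-D}),\qquad v_\lambda^{[\tau]}-\chi v_{\lambda_0}^{[\tau]}=O(\tau^{-D+\eta}).\tag{7.4}$$
The segment from $\tau x_0$ to $x(\tau)$ has length $O(\tau)$, and $|e^\alpha-1|\ge\tau$ on it. By Lemma 4.1(a),(c), the coefficient operators of the systems for $v_\lambda$ and $v_{\lambda_0}$ are $O(1/\tau)$ there in the norm $\|\cdot\|_{I,\tau}$, and their difference is $O(1)$. So (7.4) also holds at $x(\tau)$.

Let $g$ and $g_0$ be the solutions of (5.1) for $\lambda$ and $\lambda_0$ that equal $1$ at $t_-$. Put
$$G=\exp\int_{t_+}^\tau\bigl(d-\eta+\operatorname{rk}S(t)\bigr)\frac{dt}t.$$
Since $S(t)\ne R_+$ for $t<\tau$, Lemmas 5.1 and 5.3 and inequality (7.3) give $\|g(\tau)\|_{I,\tau}\le CL^MG$. They give the corresponding bounds for the propagators of both equations over all subintervals of $[t_-,\tau]$. The coefficient operators of the two equations differ by $O(1)$ in the norm $\|\cdot\|_{I,\max(t,t_+)}$, and the interval has length at most $2\tau$. Variation of constants yields
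$$\|g(\tau)-g_0(\tau)\|_{I,\tau}\le C\tau L^{2M}G.$$
Evaluating at $t=\tau$, we have
$$h(x(t_-))=(v_\lambda-\chi v_{\lambda_0})(g)+\chi v_{\lambda_0}(g-g_0).$$
Together with (7.4), this gives
$$|h(x(t_-))|\le CL^{2M}\tau^{-D+\eta}G\le C'L^{2M}E_{d-\eta}(\varepsilon,\theta).$$
The last inequality uses $D=d+r$ and $\operatorname{rk}S(t)=r$ for $t\ge\tau$. Lemma 4.3 and (7.2) now give (3.3), with $\eta/2$ in place of $\eta$.

### 7.4. Positivity and the size of $P(\mu)$

In (2.2), collect the terms along each indivisible root $\alpha$. If $2\alpha\notin R$, then $k_\alpha\ge1$ and $\gamma_\alpha\ge0$. If $2\alpha\in R$, put $a=k_\alpha$ and $b=k_{2\alpha}$, so that $a+2b\ge2$. The coefficient of $a_{\mu-j\alpha}$ is $j(\alpha,\alpha)\gamma_\alpha$ for odd $j$ and $j(\alpha,\alpha)(\gamma_\alpha+2\gamma_{2\alpha})$ for even $j$. We have
$$\gamma_\alpha\ge a,\qquad\gamma_\alpha+2\gamma_{2\alpha}\ge a-2b(1-b)\ge0.$$
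By induction, $|a_\mu(\lambda)|\le a_\mu(0)$ on $\mathcal T$. The series $\prod(1-e^{-\alpha})^{-k_\alpha}$ has nonnegative coefficients, so $|\Gamma_\mu(\lambda)|\le\Gamma_\mu(0)$.

In (3.2), an indivisible root $\alpha$ with reflection $s$ contributes $(1-z)^{1-2\kappa_s}$ if $2\alpha\notin R$, where $z=e^{-\alpha}$. If $2\alpha\in R$, it contributes
$$(1-z)^{-2a}(1-z^2)^{1-2b}=(1-z)^{2-2a-4b}\Bigl(\frac{1+z}{1-z}\Bigr)^{1-2b}.$$
All Taylor coefficients of these factors are positive. In the second case use the left side for $b\ge1/2$ and the right side for $b<1/2$. The dominant singularity is at $z=1$, so the coefficient of $z^n$ is comparable to $(1+n)^{2\kappa_s-2}$, where $2\kappa_s-2\ge0$.

There are $O(|\mu|^{N-r})$ decompositions $\mu=\sum n_\alpha\alpha$ over the indivisible positive roots. If all coordinates of $\mu$ are comparable to $|\mu|$, then at least $c|\mu|^{N-r}$ of these decompositions have all $1+n_\alpha$ comparable to $|\mu|$. Since $N-r+\sum_s(2\kappa_s-2)=d$, the claims about $P(\mu)$ follow. The limit formula is then a consequence of (3.3). ∎

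## Appendix A. Linear differential equations

Both lemmas are standard perturbation statements. We include proofs to make the uniformity clear.

**Lemma A.1.** *Suppose that $\|e^{zA}\|\le C(1+z)^Ne^{\omega z}$ for $z\ge0$ and $\|B(z)\|\le C(e^{-z}+e^{z-Z})$ on $[0,Z]$. Then the propagator $U$ of $g'=(A+B)g$ satisfies $\|U(Z,0)\|\le C'(1+Z)^{2N}e^{\omega Z}$, where $C'$ depends only on $C$ and $N$.*

*Proof.* We may assume that $\omega=0$. We have
$$U(z,0)=e^{zA}+\int_0^ze^{(z-z')A}B(z')U(z',0)\,dz'.$$
So for $z\le Z/2$, the function $\phi(z)=(1+z)^{-N}\|U(z,0)\|$ satisfies
$$\phi(z)\le C+2C^2\int_0^z(1+z')^Ne^{-z'}\phi(z')\,dz'.$$
It is bounded by Gronwall's inequality. The identity
$$U(Z,z)=e^{(Z-z)A}+\int_z^ZU(Z,z')B(z')e^{(z'-z)A}\,dz'$$
bounds $(1+Z)^{-N}\|U(Z,Z/2)\|$ in the same way. ∎

**Lemma A.2.** *Let $A$ be a matrix with real eigenvalues, $D$ the largest of them, and $\Pi$ its spectral projection. There is $\eta\in(0,1)$ with the following property. For every row solution $\psi$ of an equation $t\psi'=-\psi(A+O(t))$, the limit $\ell=\lim_{t\to0}\psi\,t^A\Pi$ exists, and $\psi=\ell\,t^{-A}+O(t^{-D+\eta})$. Every row with $\ell=\ell\Pi$ arises in this way. Suppose that the equation and the solution depend holomorphically on a parameter, and that the bound $O(t)$ is locally uniform. Then $\ell$ is holomorphic and the error bound is locally uniform.*

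*Proof.* Fix a small $\epsilon>0$. In a suitable norm, $\|e^{zA}\|\le e^{(D+\epsilon)z}$ for $z\ge0$. Gronwall's inequality gives
$$\|\psi(t)\|\le C(t_0/t)^{D+\epsilon}\|\psi(t_0)\|,\qquad 0<t\le t_0\le1.$$
Hence $(\psi\,t^A\Pi)'=O(t^{-2\epsilon})$. So the limit exists and $\psi\Pi=\ell\,t^{-A}+O(t^{-D+1-3\epsilon})$. The row $\psi(1-\Pi)$ solves $t\psi'=-\psi A$ with a forcing term $O(t^{1-D-\epsilon})$, on a subspace where all eigenvalues of $A$ are less than $D$. Variation of constants shows that it is $O(t^{-D+\eta})$ for some $\eta>0$.

If $\psi(t_0)=\ell_1t_0^{-A}$ with $\ell_1=\ell_1\Pi$, the same estimates give $\|\ell-\ell_1\|\le Ct_0^{1-2\epsilon}\|\ell_1\|$. For small $t_0$ the linear map $\ell_1\mapsto\ell$ is therefore invertible. All the estimates are locally uniform in parameters. ∎
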